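# Complete and controlled moduli driven phase transitions in heterotic models.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct gauge symmetry breaking phase transitions in heterotic models which are driven by bundle moduli and which run to completion inside the domain of validity of the effective theory. The construction applies to any gauge group and to small instantons of any charge. We derive the gauge boson masses in such backgrounds and solve the constraints imposed by compactness of the internal space. We then give exact solutions of the four dimensional theory with radiation, in which the bundle moves from one constant configuration to another. Every expansion parameter can be made uniformly small from an arbitrarily early stage of the transition into the infinite future. As an example, twelve $E_8$ instantons in an anomaly free $N=1$ compactification break the Pati-Salam group to that of the standard model, with all nine new gauge boson masses known in closed form as functions of time. We also correct the mass formula of the earlier example of such a transition. Finally, we prove that on any Calabi-Yau threefold of fixed shape, small instanton transitions are classically forbidden for almost all initial conditions. Section III can be read without the derivation in section II.

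## I. Introduction

The gauge group of a heterotic compactification depends on the expectation values of its moduli. Before these fields are stabilised, their motion can therefore break a gauge symmetry at a time unrelated to the temperature of the universe. Such moduli driven phase transitions have been proposed as a source of the baryon asymmetry [1].

One candidate is the absorption of a five brane into the gauge bundle [2,3]. This involves physics beyond supergravity, and its dynamics have been modelled numerically with an assumed potential [4]. Gray [5] proposed a more tractable process. An $SU(2)$ instanton, small compared with the internal space, changes its embedding in an $SU(3)$ subgroup and so breaks a $U(1)$. Its virtue is that the moduli space metric can be written down [5,6]. On a general threefold this metric is known only as an integral over the compact space [7,8].

Three things stand between that example and a controlled description of a whole transition.

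First, the solutions leave the domain of the effective theory before the bundle comes to rest. Gray, Lukas and Probert observed this for the size modulus [9], and we shall see that embedding moduli do not help. For a bulk M5 brane an analogous problem can be avoided with a moving axion [10], but we know of no corresponding description of a gauge symmetry breaking transition.

Second, on a compact space a moving instanton is subject to D and F-term conditions and to Gauss's law. These are not imposed in [5].

Third, the mass in [5] is computed with a constant internal profile for the gauge boson, and this profile does not solve its equation of motion.

In this paper we remove all three problems, and we do so for any gauge group and any instanton charge. We solve the constraints by accompanying each instanton with three rotated copies. We include radiation, whose Hubble friction stops the bundle while the internal space is still large. Every pattern of symmetry breaking available near a given instanton configuration can then be realised by a complete, controlled transition, provided that anomaly cancellation leaves room for the copies.

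We also obtain a result in a different direction. In [5] small instanton transitions were shown to be avoided by almost all solutions of a truncated theory with two bundle moduli. Conservation laws alone do not give this in general, because instantons can exchange angular momentum and shrink to zero size [11]. We prove the statement for families of stable bundles on any Calabi-Yau threefold of fixed shape, without knowing the moduli space metric.

Section II derives the four dimensional theory. Section III contains the cosmological solutions and the phase transition, and we conclude in section IV. The theorem on small instantons is proved in appendix A.

## II. Theory of gauged instanton moduli.

### A. Overview: small instantons on orbifold compactifications.

We use the setting and normalisations of [5,6]. The threefold is locally the product of a two-torus and a resolved orbifold $Y$ of $T^4$. We write $y^A$ for the coordinates on $Y$, $V$ for its coordinate volume and $b$ for the coordinate size of the resolutions. All tori have coordinate sizes of order one. At lowest order the string frame metric is

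$$ds_{10}^2=e^{-\varphi}g_{\mu\nu}dx^\mu dx^\nu+e^{\beta_3}dx^Mdx^M+e^{\beta}dy^Ady^A, \tag{1}$$

and the string coupling is $g_s^2=e^{2\beta+\beta_3-\varphi}$. The gauge fields appear in the Lagrangian as $2\alpha'\,\mathrm{tr}F^2$, where tr reduces to the fundamental trace on a minimally embedded $SU(N)$.

The bundle consists of Wilson lines together with instantons which wrap the two-torus. The instantons take values in a group $G$, which must commute with any Wilson lines along that torus. They sit at fixed points of a flat, simply connected region of $Y$, in which the other Wilson lines can be gauged away. Let $\hat\rho$ denote their coordinate sizes, and let $d$ be the least distance separating them from each other or from the resolutions. We work at leading order in the approximations

$$\begin{aligned}
&\text{(i)}\;\; \hat\rho,\,b\ll d, &&\text{(ii)}\;\; \alpha'\ll e^\beta\hat\rho^2,\;e^\beta b^2,\;e^{\beta_3},\\
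&\text{(iii)}\;\; g_s\ll1, &&\text{(iv)}\;\; \nu^2\ll e^{-\varphi-\beta},\;e^{-\varphi-\beta_3},
\end{aligned}\tag{2}$$

where $\nu$ is the largest rate of change of the four dimensional fields. For an instanton of higher charge, $\hat\rho$ means its overall extent in (i) and its shortest curvature scale in (ii). We call a solution *controlled* when all of (2) hold.

It was shown in [6] that, at first order in $\alpha'$, the bundle moduli enter the four dimensional action only through $\mathrm{tr}F^2$ and the Chern-Simons coupling to the two-form. The reason does not depend on the charge or the gauge group. The back reaction on the metric and dilaton is itself of order $\alpha'$, so it enters linearly. On a flat background a linear term sees only its constant mode, which is absorbed by defining $\beta$, $\beta_3$ and $\varphi$ as averages.

The zero modes of the two-form are axions. We set their conserved momenta to zero, which solves their equations and removes them from the others. It remains to reduce $\mathrm{tr}F^2$.

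### B. The moduli space metric and the gauge boson masses.

Let $\mathcal M$ be the product of the centred moduli spaces of our instantons on $\mathbb R^4$, where we do not divide by gauge transformations which act at infinity. Let $Z_{Am}$ be the zero modes, in background gauge, associated with the moduli $m$. The metric

$$g_{mn}=\frac1{8\pi^2}\int d^4y\;\mathrm{tr}\,Z_{Am}Z_{An} \tag{3}$$

makes $\mathcal M$ a hyperkähler cone on which $G$ acts by isometries [12]. Overlaps between different instantons are of relative order $\hat\rho^2/d^2$. The self-duality equations are conformally invariant, so $\beta$ does not appear in them.

Consider a four dimensional gauge field $\mathcal A_\mu$ along a generator $X$ which commutes with the Wilson lines. Its internal profile $\Omega_X$ is fixed by the ten dimensional equations at first order in $\mathcal A_\mu$:

$$D_AD_A\Omega_X=0,\qquad \Omega_X\to X\ \text{ away from the instanton.} \tag{4}$$

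Equation (4) says that $D_A\Omega_X$ is the zero mode of the Killing vector $k_X$ generated by $X$, an identification familiar from dyonic instantons [13]. Hence

$$F_{\mu A}=Z_{Am}D_\mu m^m,\qquad D_\mu m=\partial_\mu m-k_{\mathcal A_\mu},$$

and the mass term is proportional to $g(k_X,k_X)$.

For unit charge we can be explicit for every $G$. In singular gauge

$$A_B=\frac{2\hat\rho^2\,\bar\eta^a_{BC}\,y^C\,T^a}{y^2(y^2+\hat\rho^2)}, \tag{5}$$

where the $T^a$ generate the $SU(2)$ of the instanton and the $\bar\eta^a$ are the 't Hooft symbols. Under this $SU(2)$ the Lie algebra splits into spins $j=0,\frac12,1$. Let $\hat J$ be the operator which multiplies each component by its spin.

For $X$ of spin $j$ and $\Omega_X=f(y)X$, with $y=|y|$, equation (4) and its regular solution [14] are

$$f''+\frac3yf'=\frac{4j(j+1)\hat\rho^4}{y^2(y^2+\hat\rho^2)^2}\,f,\qquad f=\left(\frac{y^2}{y^2+\hat\rho^2}\right)^{j}. \tag{6}$$

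The integral of $\mathrm{tr}(D\Omega_X)^2$ is a surface term, equal to $4\pi^2\hat\rho^2j\,\mathrm{tr}X^2$. The size mode has unit norm and is orthogonal to these modes. For a rotation $e^{iu}$ with infinitesimal $u$ we therefore have

$$ds^2=d\hat\rho^2+\tfrac12\hat\rho^2\,\mathrm{tr}(u\hat Ju),\qquad g(k_X,k_X)=\tfrac12\hat\rho^2\,\mathrm{tr}(X\hat JX). \tag{7}$$

If the instanton acts on a two-plane in $\mathbb C^N$ with projector $P$, then on $su(N)$

$$\hat JX=\tfrac12(PX+XP)-\tfrac12\mathrm{tr}(PX)\,P. \tag{8}$$

We can now revisit the case treated in [5], where $X=\mathrm{diag}(1,1,-2)$ and the plane is rotated through an angle $a_4$. The triplet and doublet parts of $X$ have squared norms $\frac92\sin^4a_4$ and $18\sin^2a_4\cos^2a_4$. In the normalisation of the action (12) below, the mass term is

$$18\,q\,e^{-\beta}\hat\rho^2\,(1-\cos^4a_4)\,\mathcal A_\mu\mathcal A^\mu,\qquad q=\frac{4\pi^2\alpha'}{V}. \tag{9}$$

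Taking $f=1$ instead replaces $j$ by $j(j+1)$. This reproduces exactly the expression in [5], which has $2-\cos^4a_4-\cos^2a_4$ in place of $1-\cos^4a_4$. That expression is thus a variational upper bound, too large by a factor between $3/2$ and $2$.

As a check, we may compute the norm from the ADHM data of [5]. Projecting $\delta\omega=iX\omega$ orthogonally to the redundant $U(1)$ gives $\frac12\hat\rho^2[\mathrm{tr}PX^2-\frac12(\mathrm{tr}PX)^2]$, in agreement with (7) and (8).

### C. Constraints from compactness.

Three further conditions must be met before motion on $\mathcal M$ describes the compactification.

The first concerns the tails of the instantons. Regard the $\bar\eta^a$ as constant two-forms, so that the instanton equations read $\bar\eta^a\wedge F=0$. Each instanton has a Lie algebra valued dipole moment

$$\mu^a=\oint_{S^3_\infty}\bar\eta^a\wedge A, \tag{10}$$

which for (5) is proportional to $\hat\rho^2T^a$. Outside the cores the equations linearise to $\bar\eta^a\wedge dA=0$. On a compact space they can be solved precisely when the total dipole has no component along the covariantly constant sections. This is the leading form of Taubes' obstruction [15].

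If the condition fails, $\bar\eta^a\wedge F$ has a non-zero mean and the Yang-Mills energy exceeds its topological bound. The excess is quadratic in the dipole and constitutes the D and F-term potential. It is always sufficient that the dipoles sum to zero.

The second condition is Gauss's law. A homogeneous solution with $\mathcal A_\mu=0$ requires

$$g(k_X,\dot m)=0 \tag{11}$$

for every $X$ commuting with the Wilson lines, whether or not the instantons break it. We shall impose (11) for all $X$.

A single rotating instanton carries charge along the generator of its rotation. In the example above it also has a dipole of magnitude proportional to $\hat\rho^2\sin^2a_4$ along the broken $U(1)$. Whenever the corresponding gauge fields are light, these must be compensated.

The third condition is that the instantons should not source the shape moduli omitted from (1). The sources for these are $SO(4)$ covariant, traceless symmetric tensors built from the bundle moduli and their velocities. They lie in the $(\mathbf3,\mathbf3)$ of $SO(4)$. Modes odd under reflection of the two-torus are not sourced, and the coupling to the resolution modes is suppressed by (i).

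The first and third conditions can be solved together. The matrices $\bar\eta^a_{AB}$ are themselves rotations of $\mathbb R^4$, which preserve the instanton equations and commute with $G$. Replace each instanton by a *quartet*, consisting of the original and its images under these three rotations, each with its own centre.

The four rotations act on the triplet index $a$ as

$$\mathrm{diag}(1,1,1),\quad \mathrm{diag}(1,-1,-1),\quad \mathrm{diag}(-1,1,-1),\quad \mathrm{diag}(-1,-1,1),$$

and these matrices sum to zero. Both the dipole and the shape sources carry such an index, so both cancel within a quartet for all values of the moduli.

The rotations are isometries of the moduli space, so a quartet remains a quartet under geodesic motion. Its four members have equal gauge charges and contribute equally to the masses.

### D. The full result.

For a collection of quartets the action is

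$$S=\frac1{2\kappa^2}\int\!\sqrt{-g}\,\Big[R-\tfrac12(\partial\varphi)^2-\tfrac12(\partial\beta_3)^2-(\partial\beta)^2-8qe^{-\beta}g_{mn}D_\mu m^mD^\mu m^n-2\alpha'e^{\varphi}\,\mathrm{tr}\mathcal F^2\Big], \tag{12}$$

where $\mathcal F$ is the field strength of $\mathcal A$. With (7), the scalar terms reproduce those of [5], written here in mostly plus signature.

The squared masses of the gauge bosons are the eigenvalues of the quadratic form $(8\pi^2/V)e^{-\varphi-\beta}g(k_X,k_X)$ with respect to $\mathrm{tr}X^2$. For instantons of unit charge the mass matrix is

$$M^2=\frac{4\pi^2}{V}\,e^{-\varphi-\beta}\sum_i\hat\rho_i^2\,\hat J_i, \tag{13}$$

projected onto the generators which commute with the Wilson lines. By (i), all its eigenvalues lie below the Kaluza-Klein scale of $Y$.

## III. Bundle moduli and phase transitions.

We first recall the content of the theory (12). The field $\varphi$ is the dilaton, $e^{\beta_3}$ measures the area of the torus wrapped by the instantons, and $e^{\beta/2}$ is the linear size of the space transverse to them. The bundle moduli $m$ lie on a cone $\mathcal M$ and have the kinetic term $8qe^{-\beta}g_{mn}\partial m^m\partial m^n$.

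The instantons come in quartets which move in step, and this removes their potential. Their total gauge charge must vanish. A solution can be trusted when the inequalities (2) hold.

### A. Cosmological evolution.

We take a spatially flat FRW metric with scale factor $e^\alpha$. The bundle equation states that $e^{3\alpha-\beta}\dot m$ is covariantly constant. Thus $m$ follows a geodesic of $\mathcal M$, along which we let $\sigma$ denote arc length. Gauge charges are conserved on a geodesic, so Gauss's law need only be imposed at one point.

The fields $\beta$ and $\sigma$ span a hyperbolic plane with metric $d\beta^2+8qe^{-\beta}d\sigma^2$. They follow a geodesic of this plane with affine parameter $\int e^{-3\alpha}dt$. If $\sigma$ is not constant, the geodesic is a semicircle,

$$\sqrt{2q}\,\sigma=\frac{\ell\,w}{1+w},\qquad e^\beta=\frac{\ell^2\,w}{(1+w)^2}, \tag{14}$$

where $\ell$ is a constant and $\ln w$ is arc length in the plane.

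Without other matter, $e^{3\alpha}\propto t$ and $w$ runs from $0$ to $\infty$. The bundle then travels a total distance $\Delta=\ell/\sqrt{2q}$, and at all times $e^\beta\le q\Delta^2/2$.

Consider $N$ unit instantons whose sizes never exceed $\hat\rho_{\max}$. The radial coordinate on $\mathcal M$ is $(\sum\hat\rho_i^2)^{1/2}$. A geodesic of a cone unrolls to a straight line in a plane, so $\Delta\le2\sqrt N\hat\rho_{\max}$. The physical size of each instanton therefore obeys

$$e^\beta\hat\rho^2\le8\pi^2\alpha'\,\frac{N\hat\rho_{\max}^4}{V}. \tag{15}$$

If the instantons are always small compared with the internal space, they are always smaller than the string length. Conditions (i) and (ii) are then incompatible. This extends the observation of [9] to all embedding moduli, and it applies to the solutions of [5].

The cure is to stop the motion near the start of a very large semicircle. We add radiation which couples only gravitationally to the moduli, for instance in the hidden sector. Its freezing effect on the dilaton is well known [16]. In terms of a conformal time $\tau>0$ and an arbitrary time scale $t_0$, we find

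$$ds^2=t_0^2\,\tau(1+\tau)\,(-d\tau^2+d\vec x^{\,2}),\qquad \kappa^2\rho_{\rm rad}=\frac{3}{t_0^2\,\tau^2(1+\tau)^2}, \tag{16}$$

$$\begin{aligned}
\varphi&=\varphi_f+p_\varphi\ln\xi, & \beta_3&=\beta_{3f}+p_3\ln\xi,\\
e^\beta&=e^{\beta_f}\,\frac{(1+\epsilon)^2\,\xi^p}{(1+\epsilon\xi^p)^2}, & \sigma&=\sigma_f\,\frac{(1+\epsilon)\,\xi^p}{1+\epsilon\xi^p}.
\end{aligned}\tag{17}$$

Here $p>0$ and

$$\xi=\frac{\tau}{1+\tau},\qquad \epsilon=2q\,\sigma_f^2\,e^{-\beta_f},\qquad p^2+\tfrac12(p_\varphi^2+p_3^2)=\tfrac32. \tag{18}$$

To verify the scalar equations, note that $e^{-3\alpha}dt\propto d\ln\xi$ and that (17) is (14) with $w=\epsilon\xi^p$. To verify the Friedmann equation, put $Q=\tau(1+\tau)$. The Hubble rate is $H=(1+2\tau)/(2t_0Q^{3/2})$, so that

$$3H^2=\frac{3}{4t_0^2Q^3}+\frac{3}{t_0^2Q^2}.$$

By (18) the first term is $\kappa^2$ times the scalar kinetic energy. The second is $\kappa^2\rho_{\rm rad}$.

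The essential change is that $\xi$ tends to $1$ as $\tau\to\infty$. The bundle starts at $\sigma=0$, moves at times $\tau\sim1$, and settles at $\sigma_f$. Its displacement $\sigma_f$ and the final size $\beta_f$ are now independent constants.

For definiteness we take $p=p_3=1$ and $p_\varphi=0$, so that the four dimensional gauge coupling is constant. For $\epsilon\le1$ we then have

$$\xi\le e^{\beta-\beta_f}\le1,\qquad \xi\le\frac\sigma{\sigma_f}\le(1+\epsilon)\,\xi,\qquad \frac{d\ln\xi}{dt}\le2H. \tag{19}$$

We now show that the solution can be controlled. Fix any compact geodesic segment in the smooth moduli space, and any $\xi_*>0$, however small. Make the following choices in order.

1. Shrink the segment by the dilatation of $\mathcal M$, which commutes with $G$, and choose $b$ small. This gives (i). By compactness, the instanton curvature scales remain bounded away from zero along the segment.
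2. Take $\beta_f$ and $\beta_{3f}$ large. Since $e^\beta\ge\xi_*e^{\beta_f}$ and $e^{\beta_3}\ge\xi_*e^{\beta_{3f}}$ for $\xi\ge\xi_*$, this gives (ii). It also makes $\epsilon$ small.
3. Take $\varphi_f$ large. Since $\beta$ and $\beta_3$ are bounded above, this gives (iii).
4. Take $t_0$ large. Every rate of change is bounded by a fixed multiple of $H$, which decreases with time and scales as $1/t_0$. This gives (iv).

No step disturbs an earlier one. **All the expansion parameters in (2) can therefore be made as small as we wish, uniformly for $\xi_*\le\xi<1$.** Only a fraction of order $\xi_*$ of the bundle's motion occurs earlier, in the era next to the initial singularity. The internal space does not collapse at late times.

Before turning to the gauge symmetry, we ask whether bundle moduli can run into a small instanton. Here we can drop the orbifold approximation altogether.

On any Calabi-Yau threefold the bundle kinetic term is the $L^2$ metric [7]. Suppose that the complex structure and the ratios of the Kähler moduli are held fixed, and that the axions carry no momentum. The bundle moduli then follow geodesics of this metric, whatever the volume, dilaton and scale factor may do. They cover a finite length in a finite time, as long as those fields remain finite.

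In appendix A we prove that *in any algebraic family of stable bundles, almost every geodesic of the $L^2$ metric can be continued for infinite length within the family*. Small instantons, and all other degenerations of the bundle, are thus reached only from a set of initial conditions of measure zero.

### B. The phase transition.

Let $m_0$ be any configuration of small instantons, and let $G_i\subset G$ be the subgroup which fixes it. Let $v$ be a tangent vector at $m_0$ which is orthogonal to the orbit of $G$. This orthogonality is exactly Gauss's law (11). Let $G_f\subset G_i$ be the subgroup which fixes $v$.

By the slice theorem for compact group actions, the subgroup fixing the geodesic from $m_0$ along $v$ is precisely $G_f$ at each sufficiently small $\sigma>0$. The same theorem shows that every little group near $m_0$ arises in this way, up to conjugation.

Now form quartets and use the solution (17). This gives **a complete and controlled transition $G_i\to G_f$**, where both groups are to be intersected with the commutant of the Wilson lines. The only remaining requirement is that the total instanton number be allowed by the Bianchi identity.

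Let us give an example in which this requirement is met exactly. Take three tori, each having $1$ as a period, and identify

$$(z_1,z_2,z_3)\sim(-z_1,-z_2,z_3)\sim(z_1+\tfrac12,\,-z_2+\tfrac12,\,-z_3). \tag{20}$$

After resolving the first identification we obtain the threefold $(K3\times T^2)/\mathbb Z_2$ of [17], on which the heterotic string has $N=1$ supersymmetry. It is a flat torus bundle over an Enriques surface $Y$. Since $c_2(Y)=12$, the Bianchi identity is solved by twelve instantons, that is by three quartets, with no five branes.

We place all twelve in the first factor of $SU(5)_\perp\times SU(5)\subset E_8$. The second identification in (20) acts freely, and we accompany it with the Wilson line $W=\mathrm{diag}(1,1,1,-1,-1)$ in the second factor.

Let $e_1,\dots,e_5$ be a basis of the fundamental of $SU(5)_\perp$, and write $c=\cos\vartheta$, $s=\sin\vartheta$ and $\zeta=e^{2\pi i/3}$. All the instantons have the same size. Those of quartet $l=1,2,3$ act on the plane

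$$P_l=\mathrm{span}\big(e_l,\;c\,e_4+s\,\zeta^le_5\big). \tag{21}$$

Increasing $\vartheta$ rotates this plane with the generator $u_l$, where $iu_l=\zeta^le_5e_4^\dagger-\zeta^{-l}e_4e_5^\dagger$. For all $\vartheta$, $u_l$ is a doublet of the rotating $SU(2)$, and $\mathrm{tr}\,u_l^2=2$. By (7), the charge of each instanton along $X$ is $\frac14\hat\rho^2\dot\vartheta\,\mathrm{tr}(Xu_l)$. Since $\sum_lu_l=0$, Gauss's law holds.

The Killing vectors span all angular directions of the one instanton cone, so the angular geodesic equations amount to conservation of these charges. Each instanton therefore moves in a straight line in the flat plane $d\hat\rho^2+\frac12\hat\rho^2d\vartheta^2$. Starting with $d\hat\rho/d\sigma=0$, we obtain

$$\hat\rho^2=\hat\rho_0^2+\frac{\sigma^2}{12},\qquad \vartheta=\sqrt2\arctan\frac{\sigma}{\sqrt{12}\,\hat\rho_0}. \tag{22}$$

We choose $\sigma_f\le\sqrt{12}\,\hat\rho_0$, so that $\vartheta<\pi/2$ throughout.

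At $\vartheta=0$ the three $SU(2)$ groups generate $SU(4)$, whose commutant is $SO(10)$. The Wilson line reduces this to the Pati-Salam group.

For $0<\vartheta<\pi/2$ the three planes span $\mathbb C^5$ and no two are orthogonal. An invariant subspace must either contain a given plane or be orthogonal to it, so the instantons act irreducibly. They then fix no vector in the $\mathbf5$ or the $\mathbf{24}$ of $SU(5)_\perp$. Nor do they fix a vector in the $\mathbf{10}$, because a two-form on $\mathbb C^5$ has a non-zero kernel, which would be invariant. Their commutant in $E_8$ is therefore exactly $SU(5)$ at the level of the Lie algebra. Including $W$, the transition is

$$SU(4)\times SU(2)_L\times SU(2)_R\;\longrightarrow\;SU(3)\times SU(2)_L\times U(1)_Y .$$

Nine gauge bosons become massive. By (13), their masses are determined by the eigenvalues $\lambda$ of $\sum_l\hat J_l$.

Eight of them, the six leptoquarks and $W_R^\pm$, are the $W$-invariant components of $e_5\otimes\mathbf{10}$ and its conjugate. On the $\mathbf5$ we have $\hat J_l=\frac12P_l$, and $\sum_lP_l=\mathrm{diag}(1,1,1,3c^2,3s^2)$. Hence

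$$\lambda_8=\tfrac32\sin^2\vartheta. \tag{23}$$

The ninth is the $Z'$ associated with the breaking of $B-L$. It starts along $\mathrm{diag}(1,1,1,1,-4)$ and mixes with one boson which was already massive. By (8), $\sum_l\hat J_l$ preserves the matrices $\mathrm{diag}(x,x,x,x_4,x_5)$, and it acts on $(x,x_4,x_5)$ as

$$\begin{pmatrix}1&0&0\\0&3c^2&0\\0&0&3s^2\end{pmatrix}-\frac12\begin{pmatrix}1\\3c^2\\3s^2\end{pmatrix}\begin{pmatrix}1&c^2&s^2\end{pmatrix}. \tag{24}$$

The identity matrix is a null vector and is not part of $su(5)$. With $z=s^2c^2$, the other two eigenvalues obey $\lambda^2-(2+3z)\lambda+\frac{15}2z=0$. The root which vanishes at $\vartheta=0$ is

$$\lambda_{Z'}=1+\tfrac32z-\sqrt{1-\tfrac92z+\tfrac94z^2}. \tag{25}$$

Allowing for the four members of each quartet, the masses are

$$M^2_{8,\,Z'}(\tau)=\frac{16\pi^2}{V}\,e^{-\varphi-\beta}\,\hat\rho^2\,\lambda_{8,\,Z'}, \tag{26}$$

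where the time dependence is given by (17) and (22).

At early times $M^2\propto\xi$, so the masses rise from zero. At late times they approach constants. The whole rise, apart from a fraction of order $\xi_*$ in $M^2$, takes place in the controlled region. By shifting the origin of $\sigma$ we may even place the symmetric point exactly at $\xi_*$.

The radiation density during the transition is set by $t_0$, which does not appear in (26). The temperature can therefore be arbitrarily small compared with the masses generated.

There is a useful check on these formulae. As $\vartheta\to0$ we find $M_{Z'}^2/M_8^2\to5/2$, the ratio obtained when $SO(10)$ is broken by the $SU(5)$ singlet in a $\mathbf{16}$. At $\vartheta=\pi/4$ the ratio is $5/3$. This change is an effect of the non-linear geometry of the instanton moduli space.

## IV. Conclusions.

We have constructed moduli driven phase transitions which run to completion within the heterotic effective theory, for any gauge group and any instanton charge. Quartets of instantons satisfy the D and F-term conditions and do not disturb the shape of the internal space. Radiation brings the bundle to rest at a volume which can be chosen independently of the distance travelled, thereby evading the bound (15).

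The gauge boson masses are given by norms of Killing vectors on the moduli space. This corrects the formula of [5], and it gave us the nine masses of an anomaly free Pati-Salam transition in closed form. We have also shown that, at fixed shape of the threefold, bundle moduli almost never reach a small instanton.

The transitions are classical and are described at leading order in (2). As in [5], non-perturbative potentials are omitted. We have also omitted loop effects, such as the particle production which can trap moduli near symmetric points [18]. The initial singularity remains, the symmetric starting point is a special initial condition, and the matter spectrum on (20) is not chiral. An application to baryogenesis would need a chiral model, but the construction of section III B is not tied to this threefold.

## Appendix A. Almost all geodesics avoid the boundary of moduli space.

Let $\mathcal X$ be a projective manifold with a fixed Kähler metric. Let $\mathcal S$ be a smooth quasi-projective variety of dimension $n$ carrying an algebraic family of stable bundles on $\mathcal X$. We assume that the determinant is fixed and that the Kodaira-Spencer map is injective. The physical case is a smooth Zariski open subset of a component of the moduli space, or an étale cover of one. The $L^2$ metric on $\mathcal S$ is Kähler, with Kähler form $\omega$.

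**Theorem.** *The unit tangent vectors whose geodesics cannot be continued in $\mathcal S$ for all time form a set of Liouville measure zero.*

We use two published results.

(a) If a family of stable bundles with fixed determinant is the restriction of a coherent sheaf on $\mathcal X\times\bar{\mathcal S}$, where $\bar{\mathcal S}$ is a compactification of $\mathcal S$, then $\omega$ extends to $\bar{\mathcal S}$ as a closed positive current [19].

(b) Non-pluripolar products of closed positive $(1,1)$-currents on a compact Kähler manifold have finite mass [20, Proposition 1.6]. They agree with the ordinary products on any open set where the currents are smooth.

The cut-off below is of a type standard in complex geometry (see [21]), and the last step uses an idea of Aizenman [22].

*Proof.* Choose a smooth projective compactification $\bar{\mathcal S}$. An algebraic family extends to a coherent sheaf on $\mathcal X\times\bar{\mathcal S}$, so (a) applies.

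Choose a non-zero section $\varsigma$ of an ample line bundle which vanishes on $\bar{\mathcal S}\setminus\mathcal S$. Give the bundle a hermitian metric whose curvature is a Kähler form $\theta$. On $U=\{\varsigma\ne0\}\subset\mathcal S$, the function $\psi=\log|\varsigma|^2$ satisfies $i\partial\bar\partial\psi=-\theta$, and the sets $\{\psi\ge-R\}$ are compact. Since $\mathcal S\setminus U$ has measure zero, it suffices to prove the theorem for $U$. By (a) and (b),

$$\int_U\omega^n<\infty,\qquad C=\int_U\theta\wedge\omega^{n-1}<\infty. \tag{A1}$$

Let $h$ be a smooth function equal to $0$ below $-2$ and to $1$ above $-1$, with $0\le h'\le2$. Then $\chi_R=h(\psi/R)$ has compact support in $U$. Since $\omega$ is closed, Stokes' theorem gives

$$\int i\partial\chi_R\wedge\bar\partial\chi_R\wedge\omega^{n-1}\le\frac2R\int i\partial\chi_R\wedge\bar\partial\psi\wedge\omega^{n-1}=\frac2R\int\chi_R\,\theta\wedge\omega^{n-1}\le\frac{2C}{R}. \tag{A2}$$

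The left hand side is a constant multiple of $\int|\nabla\chi_R|^2d\mathrm{vol}$. The volume is finite by (A1), so the Cauchy-Schwarz inequality shows that $\int|\nabla\chi_R|\,d\mathrm{vol}\to0$ as $R\to\infty$.

Fix $T$ and $R_0$. Let $B$ be the set of unit vectors based in $\{\psi\ge-R_0\}$ whose geodesics cease to exist in $U$ before time $T$. Such a geodesic leaves every compact subset of $U$. For $R\ge R_0$, the function $\chi_R$ therefore falls from $1$ to $0$ along it, and the integral of $|\nabla\chi_R|$ along it is at least $1$.

We integrate this inequality over $B$. At each fixed time the geodesic flow is injective and preserves the Liouville measure wherever it is defined. Hence

$$\mathrm{meas}(B)\le T\,\mathrm{vol}(S^{2n-1})\int_U|\nabla\chi_R|\,d\mathrm{vol}\;\longrightarrow\;0. \tag{A3}$$

Taking the union over integer $T$ and $R_0$, and reversing time, completes the proof. $\square$
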